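# Ramanujan's sums of tails and the weighted forms of Euler's theorem from one functional equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ji proved two weighted forms of Euler's partition theorem, and deduced two identities from Ramanujan's Lost Notebook, using Sylvester's bijection, the iterated Dyson map and rooted partitions. We prove all four statements from first principles in about a page. They come from the even and odd parts of one functional equation, which is verified by adding two fractions. We also give a bijective version of the argument. It includes a direct bijection requested by Chapman.

## 1. The theorem and earlier proofs

Let $D$ be the set of partitions into distinct parts and $O$ the set of partitions into odd parts. Both contain the empty partition. Let $D_n$ and $O_n$ be their subsets of size $n$.

A partition $\mu$ has size $|\mu|$, number of parts $\ell(\mu)$, largest part $\mu_1$ and rank $r(\mu)=\mu_1-\ell(\mu)$. All four are $0$ for the empty partition. Put
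$$\varepsilon(\mu)=\frac{1-(-1)^{r(\mu)}}2,\qquad w(\lambda)=\lfloor \lambda_1/2\rfloor ,$$
so that $w(\lambda)=(\lambda_1-1)/2$ for nonempty $\lambda\in O$. Write $(a;q)_m=\prod_{i=0}^{m-1}(1-aq^i)$ and
$$S=(-q;q)_\infty,\qquad L_j=\sum_{d\ge1}\frac{q^{jd}}{1-q^{jd}},\qquad \sigma=\sum_{m\ge0}\frac{q^{m(m+1)/2}}{(-q;q)_m}.$$

**Theorem 1** (Chen–Ji [9]; Ramanujan, Andrews [2]). *For every $n\ge1$,*
$$\sum_{\mu\in D_n}\bigl(\ell(\mu)+\mu_1+\varepsilon(\mu)\bigr)=\sum_{\lambda\in O_n}2\ell(\lambda),\tag{A}$$
$$\sum_{\mu\in D_n}\bigl(\ell(\mu)+\varepsilon(\mu)\bigr)=\sum_{\lambda\in O_n}\Bigl(\ell(\lambda)-\frac{\lambda_1-1}{2}\Bigr).\tag{B}$$
*Moreover,*
$$\sum_{k\ge0}\bigl[(-q;q)_\infty-(-q;q)_k\bigr]=S\Bigl(L_1-\frac12\Bigr)+\frac\sigma2,\tag{R1}$$
$$\sum_{k\ge0}\Bigl[\frac1{(q;q^2)_\infty}-\frac1{(q;q^2)_{k+1}}\Bigr]=S\Bigl(L_2-\frac12\Bigr)+\frac\sigma2.\tag{R2}$$

Identities (A) and (B) are Theorems 2.3 and 2.4 in the arXiv version of [9]. That version prints (R2) with subscript $k$ in place of $k+1$. This is a misprint, since the coefficient of $q$ would then be $1$ on the left and $0$ on the right. The form above is Ramanujan's (see [7, (1.2)]), and it is the one that the argument of [9] proves.

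### Earlier proofs

*Analytic proofs.* Andrews [2] first proved (R1) and (R2), using Ramanujan's reciprocity theorem and differentiation. Andrews, Jiménez-Urroz and Ono [6] derived them from general sum-of-tails theorems, which rest on an Abel-type lemma and basic hypergeometric identities. This approach is developed further in [5, 12]. For an exposition see [4], and for the history see [7].

*Combinatorial proofs.* Andrews [2] asked for a "near bijection" explaining the identities. Chapman [8] showed that (R1) is equivalent to
$$\sum_{\mu\in D_n}\lceil r(\mu)/2\rceil=|C_n|,$$
where $C_n$ is the set of partitions of $n$ in which exactly one part size is repeated. He asked for a bijective proof.

Chen and Ji [9] gave a combinatorial proof of Theorem 1. They obtain one weighted count from Sylvester's bijection and another from the iterated Dyson map [1, 10, 13]. They subtract these counts to get (A) and (B), and pass to (R1) and (R2) through identities for rooted partitions.

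### What is new

The contribution is the proof. Give each $\mu\in D$ the weight $z^{r(\mu)}+z^{r(\mu)+1}$. The resulting generating function satisfies an equation whose multiplier is even in $z$, so its even and odd parts separate. The even part gives (A) and (R1). The odd part converts them into (B) and (R2).

This replaces both bijections of [9], and all the hypergeometric input of the analytic proofs, by the one-line identity (1) below. Section 2 is the entire proof. It assumes no summation formula, transformation formula or partition theorem, not even Euler's.

Section 3 is not needed for Theorem 1. It shows that the same parity idea gives a bijective proof, without Sylvester's bijection and without subtracting counts. I have not found either argument in the literature. The classical ingredients are credited in Section 4.

## 2. Proof of Theorem 1

We use formal power series in $q$ whose coefficients are polynomials in $z$ or $x$. For a statistic $f$, write $\langle f\rangle_D=\sum_{\mu\in D}f(\mu)q^{|\mu|}$, and define $\langle f\rangle_O$ in the same way. Thus $\langle1\rangle_D=S$.

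**Step 1: the functional equation.** Subtract the staircase $(m,m-1,\dots,1)$ from a partition with $m$ distinct parts. What remains is an arbitrary diagram with columns of height at most $m$. Its number of columns is the rank of the original partition. Hence
$$G(z):=\langle z^r\rangle_D=\sum_{m\ge0}t_m(z),\qquad t_m(z)=\frac{q^{m(m+1)/2}}{(zq;q)_m}.$$
Since $(1-zq^{m+1})+zq^{m+1}=1$, we have
$$t_m(z)+z\,t_{m+1}(z)=\frac{q^{m(m+1)/2}}{(zq;q)_{m+1}}=\frac{t_m(zq)}{1-zq}.\tag{1}$$
Summing over $m\ge0$ gives $G(z)+z(G(z)-1)=G(zq)/(1-zq)$. So $H(z):=(1+z)G(z)$ satisfies
$$H(z)=z+\frac{H(zq)}{1-z^2q^2}.\tag{2}$$
Iterate (2). Since $H(zq^N)\equiv H(0)\pmod{q^N}$, the limit is
$$\langle z^r+z^{r+1}\rangle_D=H(z)=z\sum_{m\ge0}\frac{q^m}{(z^2q^2;q^2)_m}+\frac{H(0)}{(z^2q^2;q^2)_\infty}.\tag{3}$$

**Step 2: even and odd parts.** Of the exponents $r$ and $r+1$, the even one is $2\lceil r/2\rceil$ and the odd one is $2\lfloor r/2\rfloor+1$. With $x=z^2$, equation (3) therefore splits into
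$$\langle x^{\lceil r/2\rceil}\rangle_D=\frac{H(0)}{(xq^2;q^2)_\infty},\qquad 
\langle x^{\lfloor r/2\rfloor}\rangle_D=\sum_{m\ge0}\frac{q^m}{(xq^2;q^2)_m}=\langle x^{w}\rangle_O.\tag{4}$$
The last equality holds because a partition with $m$ odd parts consists of a column of height $m$ followed by $w$ pairs of equal columns of height at most $m$.

At $x=1$ every expression in (4) equals $S$. In particular $\langle 1\rangle_O=S$, which is Euler's theorem. Now differentiate (4) at $x=1$, using the logarithmic derivative for the product:
$$\langle\lceil r/2\rceil\rangle_D=SL_2,\qquad \langle\lfloor r/2\rfloor\rangle_D=\langle w\rangle_O.\tag{5}$$

**Step 3: the four identities.** Differentiating $\langle x^\ell\rangle_D=(-xq;q)_\infty$ and $\langle x^\ell\rangle_O=1/(xq;q^2)_\infty$ in the same way gives
$$\langle\ell\rangle_D=S\sum_{d\ge1}\frac{q^d}{1+q^d}=S(L_1-2L_2),\qquad
\langle\ell\rangle_O=S\sum_{d\text{ odd}}\frac{q^d}{1-q^d}=S(L_1-L_2).\tag{6}$$
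By (5) and (6),
$$\langle\ell+\lceil r/2\rceil\rangle_D=\langle\ell\rangle_O.\tag{7}$$
For each individual partition we have
$$\ell+2\lceil r/2\rceil=\mu_1+\varepsilon,\qquad \lceil r/2\rceil=\lfloor r/2\rfloor+\varepsilon.\tag{8}$$
So doubling (7) gives **(A)**, and subtracting the second equation of (5) from (7) gives **(B)**.

The $k$th summand on the left of (R1) generates the $\mu\in D$ with $\mu_1>k$. The $k$th summand on the left of (R2) generates the $\lambda\in O$ with $w(\lambda)>k$. The two left sides are therefore $\langle\mu_1\rangle_D$ and $\langle w\rangle_O$. Also $\sigma=G(-1)=S-2\langle\varepsilon\rangle_D$. Thus **(R1)** and **(R2)** state that
$$\langle\mu_1\rangle_D+\langle\varepsilon\rangle_D=SL_1,\qquad \langle w\rangle_O+\langle\varepsilon\rangle_D=SL_2.\tag{9}$$
By (5), (6) and (8), the first left side is $S(L_1-2L_2)+2SL_2=SL_1$, and the second is $\langle\lceil r/2\rceil\rangle_D=SL_2$. ∎

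The series and products in (R1) and (R2) converge locally uniformly for $|q|<1$, so the identities also hold analytically there.

## 3. The bijective version

For a statistic $f$ with nonnegative integer values, let
$$D_n[f]=\{(\mu,j):\mu\in D_n,\ 1\le j\le f(\mu)\},$$
and define $O_n[f]$ in the same way. We identify $D_n[f+g]$ with $D_n[f]\sqcup D_n[g]$.

Let $T_n$ be the set of triples $(\nu,a,b)$ with $\nu\in D$, integers $a,b\ge1$, and $|\nu|+ab=n$. Split it into $T_n^{\rm even}$ and $T_n^{\rm odd}$ according to the parity of $a$. The generating functions of $T_n$ and $T_n^{\rm even}$ are $SL_1$ and $SL_2$.

**Theorem 2.** *For $n\ge1$ there are explicit bijections*

- (a) $D_n[\lceil r/2\rceil]\leftrightarrow C_n$;
- (b) $O_n[\ell]\leftrightarrow D_n[\ell+\lceil r/2\rceil]\leftrightarrow D_n[\ell+\varepsilon]\sqcup O_n[w]$;
- (c) $T_n\leftrightarrow D_n[\mu_1]\sqcup D_n[\varepsilon]$ *and* $T_n^{\rm even}\leftrightarrow O_n[w]\sqcup D_n[\varepsilon]$.

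Part (a) is the bijection Chapman asked for. Part (b) proves (A) and (B). Part (c) proves (9), and hence (R1) and (R2). It gives near bijections of the kind Andrews asked for, with one unmatched triple for each $\mu\in D_n$ of odd rank.

The combinatorial counterpart of (1) is Dyson's map [10]. For $\nu=(\nu_1,\dots,\nu_m)\in D$ and $k\ge1$, put
$$\psi_k(\nu)=(m+k,\ \nu_1-1,\ \dots,\ \nu_m-1),$$
omitting a final zero. This increases the size by $k$.

**Lemma 3.** *The map $\psi_k$ is a bijection from the members of $D$ of rank at most $k$ onto the nonempty members of $D$ of rank $k-1$ or $k$.*

*Proof.* The condition $r(\nu)\le k$ says that $m+k>\nu_1-1$, so $\psi_k(\nu)$ has distinct parts. Its largest part is $m+k$ and it has $m+1$ or $m$ parts, so its rank is $k-1$ or $k$.

Conversely, let $\mu\in D$ be nonempty of rank $k-1$ or $k$. A preimage must have $m=\mu_1-k$ parts, and this number is $\ell(\mu)-1$ or $\ell(\mu)$. In the second case put $\mu_{m+1}=0$. Then $\nu=(\mu_2+1,\dots,\mu_{m+1}+1)$ is the unique preimage. Its rank is at most $k$ because $\nu_1\le\mu_1=m+k$. ∎

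Now fix a parity and use only maps $\psi_k$ with $k$ of that parity. By Lemma 3, every $\mu\in D$ is uniquely of the form $\psi_k(\nu)$, apart from certain *terminal* partitions, which are not of this form:

- for odd $k$, the empty partition;
- for even $k$, the partitions of rank $0$, namely the staircases $(m,\dots,1)$ with $m\ge0$.

Every $\psi_k$ can be applied to a terminal partition. When $k'\equiv k\pmod 2$, it can be applied to $\psi_{k'}(\nu)$ exactly when $k'\le k$. By induction on size, each $\mu\in D$ therefore has a unique expression
$$\mu=\psi_{k_1}\cdots\psi_{k_s}(\delta),\qquad s\ge0,\quad k_1\ge\dots\ge k_s\ge1,$$
with $\delta$ terminal and all $k_i$ of the chosen parity. Every such expression occurs. Taking $\lambda_i=k_i$ in the odd case and $\pi_i=k_i/2$ in the even case gives two bijections:

- **Odd.** $\mu\leftrightarrow\lambda\in O$, with $|\mu|=|\lambda|$ and $\lfloor r(\mu)/2\rfloor=w(\lambda)$.
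- **Even.** $\mu\leftrightarrow(\delta,\pi)$, with $\delta$ a staircase, $\pi$ an arbitrary partition, $|\mu|=|\delta|+2|\pi|$ and $\lceil r(\mu)/2\rceil=\pi_1$.

The odd bijection is the known iterated Dyson map. The even bijection is what makes Sylvester's bijection unnecessary.

*Proof of Theorem 2.* We construct three bijections.

(i) $D_n[\lceil r/2\rceil]\leftrightarrow T_n^{\rm even}$. Given $(\mu,j)$, let $\mu\leftrightarrow(\delta,\pi)$. Since $\pi_1=\lceil r(\mu)/2\rceil$, the index $j$ marks a column of $\pi$. Suppose it is the $b$th column of height $h$. Delete $b$ columns of height $h$ to get $\pi^-$, let $\nu\leftrightarrow(\delta,\pi^-)$, and output $(\nu,2h,b)$. To invert, insert $b$ columns of height $h$ into $\pi^-$ and mark the $b$th column of that height.

(ii) $O_n[\ell]\leftrightarrow T_n^{\rm odd}$. Given $(\lambda,j)$, suppose the $j$th part of $\lambda$ is the $b$th copy of $a$. Delete $b$ copies of $a$, send the remainder to $\nu\in D$ by the odd bijection, and output $(\nu,a,b)$. To invert, reinsert the copies and mark the $b$th.

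(iii) $T_n^{\rm even}\leftrightarrow C_n$ and $T_n^{\rm odd}\leftrightarrow C_n\sqcup D_n[\ell]$. Given $(\nu,a,b)$, adjoin $a$ copies of $b$ to $\nu$. If $a=1$ and $b$ is not a part of $\nu$, the result is a member of $D_n$ with one marked part, and each element of $D_n[\ell]$ arises once. Otherwise the result lies in $C_n$. A member of $C_n$ whose repeated part has multiplicity $c\ge2$ arises exactly twice, from $a=c$ and from $a=c-1$. So it arises once for each parity of $a$.

Composing (i) and (iii) gives (a). Together, (ii), (iii) and (a) give
$$O_n[\ell]\leftrightarrow T_n^{\rm odd}\leftrightarrow D_n[\ell+\lceil r/2\rceil].\tag{10}$$
The odd bijection and (8) give
$$D_n[\lceil r/2\rceil]\leftrightarrow O_n[w]\sqcup D_n[\varepsilon].\tag{11}$$
Now (10) and (11) give (b). By (i), (10) and (8), we have $T_n\leftrightarrow D_n[\ell+2\lceil r/2\rceil]=D_n[\mu_1+\varepsilon]$, which is the first half of (c). The second half is (i) followed by (11). ∎

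**Example.** The partition $(6,2)=\psi_4\psi_2\psi_2(\varnothing)$ has rank $4$. Here $\pi=(2,1,1)$, with columns of heights $3$ and $1$. Marking the first column gives the triple $((2),6,1)$, and hence $(2,1,1,1,1,1,1)\in C_8$. Marking the second gives $((4,2),2,1)$, and hence $(4,2,1,1)\in C_8$.

## 4. Sources of the ingredients

None of the following results is assumed above.

- Iterating a first-order $q$-difference equation is the method of Chapter 1 of Fine's book [11]. Equation (2) is a limiting case of the equations studied there.
- The second identity in (4) is Fine's rank theorem [11, (24.6)]. Its proof by the iterated Dyson map is found in [1, 13].
- The first identity in (4), together with Gauss's product for $H(0)=\sum_{m\ge0}q^{m(m+1)/2}$, is a special case of Ramanujan's reciprocity theorem. Our proof never needs the value of $H(0)$.
- The partition interpretations of the tails and of $\sigma$, and the part counts (6), are standard. See [2, 8, 9], and also Andrews's work on Beck's problem [3].
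- The triples in Section 3 are Chen and Ji's rooted partitions with almost distinct parts. Maps (ii) and (iii) adapt constructions in [8, 9]. Map (i) is the new step.
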